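\documentclass[amsfonts,amsmath,prd,preprint,nofootinbib]{revtex4}
\usepackage[breaklinks=true]{hyperref}

\begin{document}
\title{Exact bounds on the phase transition kinetics of the charged AdS black hole with a global monopole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how a global monopole changes the kinetics of the small/large black hole (BH) phase transition on the Gibbs free energy landscape. Numerical work at one reduced pressure has indicated that the monopole slows the transition. We prove this for every charge, every monopole parameter $\eta$, and every reduced pressure and temperature at which both phases exist, with no assumption on the barrier height. For both phases, the mean first passage time increases with $\eta$ even after multiplication by $(1-\eta^2)^{8/3}$. The whole first passage distribution is delayed by at least the factor $(1-\eta^2)^{-7/3}$. Both exponents are optimal. The relaxation time of the Fokker-Planck equation is also strictly increasing. Finally, we show that the effect can reverse when the pressure itself is held fixed. At given pressure, temperature and charge, the monopole always shortens the life of the small BH.
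\end{abstract}

\maketitle

\section{Introduction}

Black holes (BHs) in AdS space have thermodynamic phase transitions (PTs), the oldest example being the Hawking-Page PT~\cite{HP}. A charged AdS BH has a first-order PT between a small BH (SBH) and a large BH (LBH)~\cite{CEJM}. When the cosmological constant is read as a pressure, this PT closely resembles that of a van der Waals fluid~\cite{KM}.

Li, Zhang and Wang described the kinetics of such PTs as a diffusion of the horizon radius on the Gibbs free energy landscape~\cite{LW,LZW}. Later studies obtained transition rates from the Kramers formula~\cite{XWY} and transit times from a harmonic approximation~\cite{YW}. The lowest eigenvalue of the Fokker-Planck equation has been computed numerically, and critical slowing down has been found near the spinodal and critical points~\cite{LZYMW,AP}. Recently, Ma, Wu and Xu evaluated the integral formula for the mean first passage time of Bardeen-AdS-class BHs and stressed that the Kramers formula is unreliable for shallow wells~\cite{MWX}. The dependence on matter parameters need not be simple: for quintessence, Lan et al. found it to be nonmonotonic~\cite{Lan}.

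A global monopole removes part of the solid angle~\cite{BV} and moves the critical point of the charged AdS BH~\cite{Deng,SU}. Its kinetic effect was studied by Luo, Yu and Li~\cite{LYL}, whose work is our starting point. They solved the Fokker-Planck equation numerically for charge $Q=1$ at the coexistence point with $P=0.4P_c$. They observed slower relaxation, and a mean first passage time that grows through seven values of the monopole parameter between $\eta=0$ and $0.6$. To our knowledge, there has been no proof of this trend, and neither its range of validity nor its minimal size has been determined.

In this paper we answer these questions. For $0\le\eta_1<\eta_2<1$, put
\begin{equation}
\kappa=\frac{1-\eta_1^2}{1-\eta_2^2}>1 .
\end{equation}
We compare the two systems at the same $Q$, $P/P_c$ and $T/T_c$, as in Ref.~\cite{LYL}. Let $t_{\rm rel}$ be the relaxation time, $\Sigma(t)$ the probability that the barrier has not been reached by time $t$, and $\langle t\rangle$ the mean first passage time. Whenever the landscape has two wells, and for either initial phase, we prove
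\begin{equation}\label{main}
t_{{\rm rel},2}>\kappa^{1/4}\,t_{{\rm rel},1},\qquad
\Sigma_2(\kappa^{7/3}t)\ge\Sigma_1(t)\ \ \text{for all }t,\qquad
\langle t\rangle_2>\kappa^{8/3}\langle t\rangle_1 .
\end{equation}
The exponents $7/3$ and $8/3$ cannot be increased. We also prove that the SBH obeys the opposite inequality, $\Sigma_2(t)\le\Sigma_1(t)$, if the comparison is made at the same $Q$, $P$ and $T$.

The tools are classical: pathwise comparison of diffusions~\cite{IW}, virial identities and a Hardy inequality. Other comparison results for the spectral gap of a diffusion can be found in Ref.~\cite{Pinsky}. The rescaling we use is that of the noisy saddle-node bifurcation, which Hathcock and Sethna applied to barrier crossing near a spinodal~\cite{HS}. Our main observation is that the BH landscape has a positive fourth derivative. This turns the local scaling law into inequalities that hold throughout the two-well region.

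Section~\ref{sec2} collects the thermodynamic formulas. In Sec.~\ref{sec3} we reduce the problem to one parameter, prove Eq.~(\ref{main}), and treat the case of fixed pressure. Section~\ref{sec4} contains our conclusions. We set $G_{\rm N}=\hbar=k_{\rm B}=c=1$.

\section{Thermodynamics of the charged AdS BH with a global monopole}\label{sec2}

Write $b=1-\eta^2$. The BH of mass $M$ and charge $Q>0$ has the metric~\cite{BV,Deng,LYL}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+b\,r^2d\Omega^2,\qquad
f=1-\frac{2M}{br}+\frac{q^2}{r^2}+\frac{r^2}{l^2},\qquad q=\frac Qb ,
\end{equation}
and the pressure is $P=3/(8\pi l^2)$. From now on $r$ denotes the horizon radius. The mass, entropy and Hawking temperature are
\begin{equation}\label{thermo}
M=\frac b2\Big(r+\frac{r^3}{l^2}+\frac{q^2}{r}\Big),\qquad S=\pi br^2,\qquad
T_H=\frac{1}{4\pi r}\Big(1+8\pi Pr^2-\frac{q^2}{r^2}\Big).
\end{equation}
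The conditions $\partial_rT_H=\partial_r^2T_H=0$ give the critical point
\begin{equation}\label{crit}
r_c=\frac{\sqrt6\,Q}{b},\qquad T_c=\frac{b}{3\sqrt6\,\pi Q},\qquad P_c=\frac{b^2}{96\pi Q^2}.
\end{equation}
For $P<P_c$ and $T$ strictly between the two spinodal temperatures, the equation $T_H(r)=T$ has three simple roots $r_s<r_m<r_l$. They are the SBH, the unstable intermediate BH and the LBH. We always work in this region.

Note that $P_c$ and $T_c$ depend on $\eta$. Raising $\eta$ at fixed $P/P_c$ and $T/T_c$ therefore lowers both the pressure and the temperature.

\section{Kinetics of the thermodynamic phase transition}\label{sec3}

\subsection{Gibbs free energy landscape}

At ensemble temperature $T=1/\beta$ the landscape is $G(r)=M-TS$. It satisfies $G'=2\pi br\,(T_H-T)$. In terms of $x=r/r_c$, $p=P/P_c$ and $\theta=T/T_c$, Eqs.~(\ref{thermo}) and (\ref{crit}) give
\begin{equation}\label{reduced}
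\beta G=\lambda\,g(x),\qquad g(x)=px^3-4\theta x^2+6x+\frac1x,\qquad
\lambda=\frac{3\pi Q^2}{2\theta\,b}.
\end{equation}
Thus at fixed $p$ and $\theta$ the monopole changes only the overall factor $\lambda$. Moreover,
\begin{equation}\label{four}
g''''(x)=24/x^5>0 .
\end{equation}

To treat both phases at once, choose one well and let $w$ be the distance from the barrier toward it:
\begin{equation}
U(w)=g(x_m\pm w)-g(x_m).
\end{equation}
The chosen basin is $0<w<L$, with $L=x_m$ for the SBH and $L=\infty$ for the LBH. The other basin has $w<0$. Let $w=\delta$ be the bottom of the chosen well. Then $U'(0)=U'(\delta)=0$ and $U''(0)<0$, while $U'<0$ on $(0,\delta)$ and $U'>0$ on $(\delta,L)$. For a constant $a$, define
\begin{equation}
R_a(w)=(w-a)U''(w)-2U'(w).
\end{equation}
We need three consequences of Eq.~(\ref{four}).

(i) \emph{$R_0(w)$ has the sign of $w$. In particular, $U'(w)/w^2$ is strictly increasing on $(0,L)$.}

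Indeed, $R_0(0)=0$, $R_0'(0)=-U''(0)>0$ and $R_0''=wU''''$. Hence $R_0'$ is smallest at $w=0$ and is positive everywhere. Also $(U'/w^2)'=R_0/w^3$.

(ii) \emph{$R_{\delta/2}>0$ on $(0,L)$, and $wR_{\delta/2}\ge\delta|U'|$ on $(\delta/2,\delta)$.}

On $(\delta/2,\delta)$ both claims follow from (i) and the identity $wR_{\delta/2}=(w-\delta/2)R_0-\delta U'$. For the other $w$, write
\begin{equation}\label{C}
U'(w)=w(w-\delta)\,C(w),\qquad C>0 .
\end{equation}
Here $C$ is the divided difference of $U'$ at the points $0,\delta,w$. Therefore $C'=U''''(\xi)/6>0$ for some intermediate point $\xi$. Substitution gives
\begin{equation}
R_{\delta/2}=\tfrac12\delta^2C+w(w-\tfrac12\delta)(w-\delta)\,C',
\end{equation}
which is positive for $0<w\le\delta/2$ and for $w\ge\delta$.

(iii) \emph{On $(0,L)$, $U''$ is negative up to a point $w_*<\delta$, and positive and increasing beyond it. Furthermore,}
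\begin{equation}\label{tangent}
U'(w)\le(w-\delta)\,U''(w),\qquad 0<w<L .
\end{equation}

The first claim holds because $U''$ is convex, is negative at $0$, and has a zero in $(0,\delta)$. For $w\le w_*$, the left side of Eq.~(\ref{tangent}) is negative and the right side is nonnegative. For $w>w_*$, Eq.~(\ref{tangent}) says that the tangent at $w$ to the convex function $U'$ passes below the value $U'(\delta)=0$.

We shall also use the barrier height $\Delta G$ at coexistence. The coexistence temperature is $T=\sigma/(\pi l^2)$ with $\sigma^2=l^2-2ql$, as for the ordinary charged BH~\cite{CEJM,SS}. At this temperature, expansion of the square confirms that
\begin{equation}
G(r)=\frac{b\,(r^2-\sigma r+ql)^2}{2l^2r}+\frac{b\sigma q}{l}.
\end{equation}
Setting $r=\sigma y$ and $k=ql/\sigma^2$, we obtain
\begin{equation}\label{barrier}
\beta\Delta G=\frac{\pi b\sigma^2}{2}\,\max_{y(1-y)\ge k}\frac{[\,y(1-y)-k\,]^2}{y}.
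\end{equation}

\subsection{Fokker-Planck equation and relaxation to equilibrium}

The probability density of the horizon radius obeys~\cite{LW,LZW}
\begin{equation}\label{FP}
\partial_t\rho=D\,\partial_r\!\left[e^{-\beta G}\partial_r\big(e^{\beta G}\rho\big)\right],\qquad D=T/\zeta ,
\end{equation}
with no flux at $r=0$ and $r=\infty$. As in Ref.~\cite{LYL}, the friction $\zeta$ is independent of $\eta$. Introduce the reduced time
\begin{equation}\label{t0}
s=\frac{t}{t_0},\qquad t_0=\frac{r_c^2}{D}=\frac{18\sqrt6\,\pi\zeta Q^3}{\theta\,b^3}.
\end{equation}
Then Eq.~(\ref{FP}) describes the diffusion
\begin{equation}\label{sde}
dw=-\lambda U'(w)\,ds+\sqrt2\,dB_s
\end{equation}
with generator $\mathcal L=\partial_w^2-\lambda U'\partial_w$, where $B$ is a Brownian motion. The ends $r=0$ and $r=\infty$ are never reached, because $\int e^{\lambda U}dw$ diverges there. At fixed $Q$, $p$ and $\theta$, passing from $\eta_1$ to $\eta_2$ amounts exactly to
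\begin{equation}\label{scale}
\lambda\to\kappa\lambda,\qquad t_0\to\kappa^3t_0 .
\end{equation}
This does not yet decide the sign of the effect. A larger $\lambda$ raises the barrier, but it also strengthens the drift and narrows the wells, which can speed up the motion.

The relaxation time is $t_{\rm rel}=t_0/\gamma$, where $\gamma(\lambda)$ is the lowest nonzero eigenvalue in
\begin{equation}\label{eig}
\phi''-\lambda U'\phi'=-\gamma\phi .
\end{equation}
The function $\psi=e^{-\lambda U/2}\phi$ solves a Schr\"odinger equation with potential $\lambda^2U'^2/4-\lambda U''/2$. This potential grows like $x^{-4}$ and $x^4$ at the two ends. The spectrum is therefore discrete and simple, and $\psi$ and its derivatives vanish faster than any power at both ends. These ends give no boundary terms below.

By the oscillation theorem, $\phi$ has a single zero $w=c$. We choose the well so that $c\ge0$, and take $\phi>0$ for $w>c$. Since $(e^{-\lambda U}\phi')'=-\gamma e^{-\lambda U}\phi$ and $e^{-\lambda U}\phi'$ vanishes at both ends, we have $\phi'>0$ everywhere.

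Let $d\mu=e^{-\lambda U}dw$. Label the intervals $w<0$, $0<w<c$ and $w>c$ by $i=1,2,3$, and define
\begin{equation}
I_i=\lambda\int_iU'\phi\phi'\,d\mu,\qquad J_i=\int_i\phi'^2\,d\mu,\qquad N_i=\gamma\int_i\phi^2\,d\mu .
\end{equation}
Put $E=-\phi(0)\phi'(0)\ge0$. Multiplying Eq.~(\ref{eig}) by $\phi$ and integrating by parts gives
\begin{equation}\label{JN}
N_1=J_1+E,\qquad N_2=J_2-E,\qquad N_3=J_3 .
\end{equation}
In particular, $E\le J_2$ and $N_2\le J_2$. The Hellmann-Feynman formula for $\psi$, followed by one integration by parts, reads
\begin{equation}\label{HF}
\frac{d\ln\gamma}{d\ln\lambda}
=\frac{\int(\lambda^2U'^2-\lambda U'')\phi^2\,d\mu}{2\gamma\int\phi^2\,d\mu}
=\frac{I_1+I_2+I_3}{J_1+J_2+J_3}.
\end{equation}
Equation~(\ref{eig}) also implies $(\mathcal L+\gamma)[(w-a)\phi']=\lambda[(w-a)U']'\phi'-2\gamma\phi$ for any constant $a$. Green's formula then yields, on each interval, the virial identity
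\begin{equation}\label{virial}
\lambda\int_i[(w-a)U']'\,\phi\phi'\,d\mu
=2N_i+\Big[e^{-\lambda U}\big\{\phi\phi'+(w-a)(\phi\phi''-\phi'^2)\big\}\Big]_{\partial i}.
\end{equation}
We now estimate the three numerator terms of Eq.~(\ref{HF}).

\emph{First interval.} Here $\phi\phi'<0$, and $(wU')'<3U'$ by (i). Equation~(\ref{virial}) with $a=0$ gives
\begin{equation}\label{I1}
3I_1\le2N_1-E=2J_1+E\le2J_1+J_2 .
\end{equation}

\emph{Third interval.} Here $\phi\phi'>0$. If $c\le\delta$, take $a=\delta$. Equation~(\ref{tangent}) gives $2U'\le[(w-\delta)U']'$, and the boundary term is $(c-\delta)\phi'(c)^2e^{-\lambda U(c)}\le0$. Hence $I_3\le J_3$. If $c>\delta$, take $a=c$. Then $U'\le[(w-c)U']'$ by (iii), and the boundary term vanishes. In both cases
\begin{equation}\label{I3}
I_3\le2J_3 .
\end{equation}

\emph{Second interval.} We may assume $c>0$. We first show that
\begin{equation}\label{hardy}
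\lambda\int_0^cU''\phi^2\,d\mu\le J_2 .
\end{equation}
If $c\le\delta$, Eq.~(\ref{tangent}) gives $U''\le-U'/(\delta-w)\le-U'/(c-w)$ on $(0,c)$. Equation~(\ref{hardy}) then follows from the Hardy inequality
\begin{equation}
0\le\int_0^c\Big(\phi'+\frac{\phi}{c-w}\Big)^2d\mu
=J_2-\frac{\phi(0)^2}{c}+\lambda\int_0^c\frac{U'\phi^2}{c-w}\,d\mu .
\end{equation}
If $c>\delta$, we integrate $(e^{-\lambda U}\phi'')'=(\lambda U''-\gamma)e^{-\lambda U}\phi'$ over $(c,L)$. Since $\phi''(c)=\lambda U'(c)\phi'(c)>0$, this gives $\int_c^L(\lambda U''-\gamma)\phi'\,d\mu<0$. Thus $\lambda U''<\gamma$ at some point beyond $c$. By (iii) the same holds on all of $(0,c)$. The left side of Eq.~(\ref{hardy}) is then at most $N_2\le J_2$, as required.

Now let $H=\lambda^2\int_0^cU'^2\phi^2d\mu$. Because $U'(0)=\phi(c)=0$, integration by parts gives
\begin{equation}
H=2I_2+\lambda\int_0^cU''\phi^2d\mu\le2I_2+J_2 .
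\end{equation}
The Cauchy-Schwarz inequality gives $I_2^2\le HJ_2\le(2I_2+J_2)J_2$, and so
\begin{equation}\label{I2}
I_2\le(1+\sqrt2)\,J_2 .
\end{equation}

Inserting Eqs.~(\ref{I1}), (\ref{I3}) and (\ref{I2}) into Eq.~(\ref{HF}), we find
\begin{equation}
\frac{d\ln\gamma}{d\ln\lambda}\le\frac43+\sqrt2<\frac{11}{4}.
\end{equation}
Together with Eq.~(\ref{scale}), this proves
\begin{equation}\label{res1}
t_{{\rm rel},2}>\kappa^{1/4}\,t_{{\rm rel},1}.
\end{equation}
At fixed reduced pressure and temperature, the monopole therefore always lengthens the relaxation time.

\subsection{First passage process}

We now place an absorbing boundary at the barrier $w=0$. Let $\tau$ be the physical time at which the BH first reaches it, so that $\Sigma(t)={\rm Prob}(\tau>t)$ and $\langle t\rangle=\int_0^\infty\Sigma\,dt$. The BH starts in the SBH or LBH state, that is, at $w=\delta$.

\emph{Distribution of the first passage time.} In the variables $Y=\lambda^{1/3}w$ and $\tilde s=\lambda^{2/3}s$, Eq.~(\ref{sde}) becomes
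\begin{equation}
dY=F_\lambda(Y)\,d\tilde s+\sqrt2\,d\tilde B_{\tilde s},\qquad
F_\lambda(Y)=-Y^2\,\frac{U'(w)}{w^2}\bigg|_{w=\lambda^{-1/3}Y},
\end{equation}
where $\tilde B$ is again a standard Brownian motion. By (i), $F_\lambda(Y)$ is strictly increasing in $\lambda$ for each $Y>0$. The starting point $\lambda^{1/3}\delta$ also increases with $\lambda$, and the domain $(0,\lambda^{1/3}L)$ does not shrink.

Drive the processes $Y_1$ and $Y_2$, with parameters $\lambda$ and $\kappa\lambda$, by the same $\tilde B$. The noise cancels in $Y_2-Y_1$. This difference is continuously differentiable, is positive initially, and would have a positive derivative at its first zero. So it has no zero while $Y_1>0$, and $Y_2$ cannot be absorbed before $Y_1$. One unit of $\tilde s$ is the physical time $t_0\lambda^{-2/3}\propto b^{-7/3}$. Hence $\tau_2\ge\kappa^{7/3}\tau_1$ with probability one in this coupling, and
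\begin{equation}\label{res2}
\Sigma_2(\kappa^{7/3}t)\ge\Sigma_1(t)\qquad\text{for all }t\ge0 .
\end{equation}
Every quantile of $\tau$ thus grows by at least $\kappa^{7/3}$, and the $n$th moment by at least $\kappa^{7n/3}$. The argument works for any common starting point $w>0$. Equation~(\ref{res2}) therefore also holds for any initial wave packet in the basin whose shape is fixed as a function of $r/r_c$.

\emph{Mean first passage time.} For the mean we can do better. The standard integral formula~\cite{Gardiner} is
\begin{equation}\label{mfpt}
\langle t\rangle=t_0\,\mathcal T(\lambda),\qquad
\mathcal T=\int_0^\delta h(y)\,dy,\qquad
h(y)=\int_y^Le^{\lambda[U(y)-U(z)]}\,dz .
\end{equation}
The function $h$ satisfies $h'=\lambda U'h-1$. Define
\begin{equation}
Z_a(w)=3\lambda\,\partial_\lambda h+h-(w-a)h' .
\end{equation}
Differentiating the equation for $h$ with respect to $w$ and to $\lambda$, one finds $Z_a'=\lambda U'Z_a-\lambda R_ah$. Since $e^{-\lambda U}Z_a\to0$ as $w\to L$,
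\begin{equation}\label{Z}
Z_a(y)=\lambda\int_y^Le^{\lambda[U(y)-U(w)]}R_a(w)\,h(w)\,dw .
\end{equation}
Take $a=\delta/2$. The integrand is positive by (ii), and the exponential is at least $1$ for $y<w<\delta$. Therefore
\begin{equation}
\int_0^\delta Z_{\delta/2}\,dy>\lambda\int_0^\delta wR_{\delta/2}\,h\,dw .
\end{equation}
On the other hand, $h'=-\lambda|U'|h-1$ on $(0,\delta)$, and $w-\delta/2$ integrates to zero there. The definition of $Z_{\delta/2}$ thus gives
\begin{equation}
\int_0^\delta Z_{\delta/2}\,dy=3\lambda\frac{d\mathcal T}{d\lambda}+\mathcal T+\lambda\int_0^\delta(w-\tfrac12\delta)\,|U'|\,h\,dw .
\end{equation}
Comparing the last two formulas and using (ii) again,
\begin{equation}\label{third}
3\lambda\frac{d\mathcal T}{d\lambda}+\mathcal T>\lambda\int_0^\delta\Big[wR_{\delta/2}-(w-\tfrac12\delta)|U'|\Big]h\,dw\ge0 .
\end{equation}
So $\lambda^{1/3}\mathcal T$ is strictly increasing. In the other direction, $U(y)-U(z)\le|U(\delta)|$ in Eq.~(\ref{mfpt}), which gives $d\ln\mathcal T/d\lambda<|U(\delta)|$. With Eq.~(\ref{scale}) we conclude that
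\begin{equation}\label{res3}
\kappa^{8/3}<\frac{\langle t\rangle_2}{\langle t\rangle_1}<\kappa^3\,e^{(\kappa-1)(\beta\Delta G)_1},
\end{equation}
where $(\beta\Delta G)_1=\lambda|U(\delta)|$ is the barrier seen from the initial state at $\eta_1$.

The Kramers approximation $\mathcal T\propto\lambda^{-1}e^{\lambda|U(\delta)|}$ is valid for high barriers, where it shows that the exponential in Eq.~(\ref{res3}) is the correct one. It predicts $d\ln\langle t\rangle/d\ln(1/b)=2+\beta\Delta G$, and so it violates the exact lower bound once $\beta\Delta G<2/3$.

For the parameters of Ref.~\cite{LYL}, Eq.~(\ref{barrier}) gives $\beta\Delta G\simeq3.23$ at $\eta=0$. Equation~(\ref{res3}) then places the ratio between $\eta=0.6$ and $\eta=0$ in the range from about $3.3$ to $23.5$. The values tabulated there give $14.6$ for the SBH and $12.9$ for the LBH. The other entries also lie within our bounds, except that those at $\eta=0.1$ exceed the upper bound by $2$--$3\%$. Exact agreement is not expected, since that computation used a wave packet of fixed width in $r$ and a truncated domain.

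\emph{Optimality of the exponents.} Fix $p<1$, and let $\theta$ approach the spinodal at which the chosen well disappears. Then $\delta\to0$. The coefficient $C(\delta)$ in Eq.~(\ref{C}) tends to $U'''(0)/2$, which is positive because the spinodal is not the critical point. Take $\eta_1=0$, choose $Q$ so that $\lambda=1$ there, and choose $\eta_2$ so that $\kappa=\delta^{-3}$. Below, $K$ denotes positive constants independent of $\delta$.

At $\lambda=\kappa$ we have $\kappa|U(\delta)|\le\kappa\delta^3C(\delta)/6\le K$. We also have $U'\ge C(\delta)(w-\delta)^2$ for $w\ge\delta$. It follows from Eq.~(\ref{mfpt}) that $h\le K\kappa^{-1/3}$ everywhere, and that $h(y)\le K\kappa^{-1}(y-\delta)^{-2}$ for $y>\delta$. Thus
\begin{equation}\label{sharp}
\mathcal T(\kappa)\le K\delta\,\kappa^{-1/3},\qquad \int_0^Lh\,dy\le K\kappa^{-2/3}.
\end{equation}
At $\lambda=1$, $h$ is bounded below on $(0,\delta)$, so $\mathcal T(1)\ge\delta/K$. Hence $\langle t\rangle_2/\langle t\rangle_1\le K\kappa^{8/3}$ for arbitrarily large $\kappa$. The exponent $8/3$ cannot be raised.

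Next let $\nu(\lambda)$ be the lowest eigenvalue of $-\mathcal L$ with absorption at $w=0$, so that $\Sigma$ decays as $e^{-\nu t/t_0}$. A fixed trial function in the Rayleigh quotient gives $\nu(1)\le K$. The number $1/\nu$ is the reduced mean first passage time from the lowest eigenmode. It cannot exceed $\int_0^Lh\,dy$, which is the supremum of the mean over all starting points. By Eq.~(\ref{sharp}), the ratio of the two physical decay times is $\kappa^3\nu(1)/\nu(\kappa)\le K\kappa^{7/3}$. If Eq.~(\ref{res2}) held with an exponent $\alpha$, this ratio would be at least $\kappa^\alpha$. Hence $\alpha\le7/3$.

\emph{Complete transitions.} One may also ask for the mean time $\langle t_{\rm full}\rangle=t_0\mathcal T_{\rm full}$ to reach the bottom of the other well, allowing recrossings of the barrier. Let $\tilde U$ and $\tilde\delta$ describe that well. The integral formula now splits as
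\begin{equation}\label{full}
\mathcal T_{\rm full}=\mathcal T+h(0)\,j(0)+\int_0^{\tilde\delta}j(z)\,dz,\qquad
j(z)=\int_z^{\tilde\delta}e^{\lambda[\tilde U(y)-\tilde U(z)]}dy .
\end{equation}
By Eq.~(\ref{tangent}), $|\tilde U'(w)|/(\tilde\delta-w)$ is nondecreasing on $(0,\tilde\delta)$. For $w<y<\tilde\delta$ this gives $\tilde U(w)-\tilde U(y)\ge|\tilde U'(w)|(y-w)/2$, and so $\lambda|\tilde U'|\,j\le2$. Consequently
\begin{equation}
\lambda\,\partial_\lambda j(z)=-\int_z^{\tilde\delta}\lambda|\tilde U'(w)|\,j(w)\,e^{\lambda[\tilde U(w)-\tilde U(z)]}dw\ge-2j(z).
\end{equation}
Equation~(\ref{Z}) with $a=y=0$, together with (i), shows that $\lambda^{1/3}h(0)$ increases. Every term of Eq.~(\ref{full}) therefore increases after multiplication by $\lambda^{7/3}$. For both directions of the transition,
\begin{equation}\label{res4}
\langle t_{\rm full}\rangle_2>\kappa^{2/3}\langle t_{\rm full}\rangle_1 .
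\end{equation}

\subsection{First passage process at fixed pressure}

So far the cosmological constant and the bath temperature have varied with $\eta$. We now keep $Q$, $P$ and $T$ fixed, and assume that the three branches exist for both $\eta_1$ and $\eta_2$.

First we compare the radii. By Eq.~(\ref{thermo}), $T_H(r)$ decreases with $\eta$. Hence $G_1'>0$ on $[r_{s,2},r_{m,2}]$, and this interval lies either in $(r_{s,1},r_{m,1})$ or in $(r_{l,1},\infty)$. The quantity $G''/b=8\pi Pr-2\pi T+q^2/r^3$ increases with $\eta$, so $G_2''(r_{m,2})<0$ implies $G_1''(r_{m,2})<0$. By (iii) this excludes the second possibility. Thus
\begin{equation}\label{order}
r_{s,1}<r_{s,2}<r_{m,2}<r_{m,1}.
\end{equation}

Next we compare the forces. Write
\begin{equation}
G'(r)=b\,A(r)-\frac{Q^2}{2br^2},\qquad A(r)=\frac12-2\pi Tr+4\pi Pr^2,
\end{equation}
where $A$ does not depend on $\eta$. At $r_{m,1}$, the conditions $G_1'=0$ and $G_1''<0$ give $A>0$ and $A'<0$. Since $A$ is convex, it is positive on all of $(0,r_{m,1}]$. Therefore $G_2'<G_1'$ on this interval.

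Now drive the two Langevin equations $dr=-\zeta^{-1}G'\,dt+\sqrt{2D}\,dB_t$ by the same noise, starting each at its own SBH radius. The difference $r_2(t)-r_1(t)$ is initially positive, and it would have a positive derivative at its first zero. It thus stays positive until $r_1$ reaches $r_{m,1}$. By Eq.~(\ref{order}), $r_2$ has already passed $r_{m,2}$ at that moment. For the SBH at fixed $Q$, $P$ and $T$, we obtain
\begin{equation}\label{res5}
\Sigma_2(t)\le\Sigma_1(t)\quad\text{for all }t,\qquad\langle t\rangle_2<\langle t\rangle_1 .
\end{equation}

A reversal also occurs if $Q$ and $P$ are fixed and $T$ follows the coexistence line. As $\eta$ grows, $b$ and $\sigma$ decrease while $k$ increases, so the barrier (\ref{barrier}) strictly decreases. It vanishes at $\eta_c^2=1-6Q/l$, where $P_c$ has dropped to $P$. There $\delta\to0$ while $\lambda$ and $t_0$ stay finite, so Eq.~(\ref{mfpt}) gives $\langle t\rangle\to0$ for both phases.

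Moreover, for $Q\to\infty$ at fixed $Q/l$, Laplace's method applied to Eq.~(\ref{mfpt}) gives $\ln\langle t\rangle=\beta\Delta G+O(\ln Q)$ with $\beta\Delta G\propto Q^2$. For any $\eta_1<\eta_2<\eta_c$, both phases therefore satisfy $\langle t\rangle_2<\langle t\rangle_1$ once $Q$ is large enough.

\section{Conclusions}\label{sec4}

We have studied the PT kinetics of the charged AdS BH with a global monopole without simulations, and our main inequalities need no high-barrier approximation. At fixed charge, reduced pressure and reduced temperature, the slowdown seen in Ref.~\cite{LYL} holds throughout the two-well region and for all $0\le\eta<1$. It applies to the relaxation time, the entire first passage distribution, the mean first passage time and the mean time of a complete transition; see Eqs.~(\ref{res1}), (\ref{res2}), (\ref{res3}) and (\ref{res4}). The exponents $7/3$ and $8/3$ are optimal and are approached near the spinodals. We do not claim that the exponents $1/4$ and $2/3$ are optimal.

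The sign of the effect depends on what is held fixed. With the same cosmological constant, heat bath and charge, a stronger monopole always makes the SBH reach the barrier sooner. Any attempt to constrain $\eta$ from transition times must take this into account. We have not determined the sign of the effect for the LBH at fixed $P$ and $T$.

All of these statements concern the overdamped model (\ref{FP}) on $0<r<\infty$. Apart from confinement at the two ends, the inequalities in $\lambda$ use only the double-well shape and the positivity of the fourth derivative. They therefore apply to any other free energy landscape with these properties.

\end{document}
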